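\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\eps{\varepsilon}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{Matching for generalised $\beta$-transformations with Salem slope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A discontinuous interval map has \emph{matching} when the two one-sided orbits of its discontinuity run into each other, with equal derivatives. The basic test case is the family of generalised $\beta$-transformations
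\begin{equation}\label{eq:T}
T=T_\alpha:[0,1)\to[0,1),\qquad x\mapsto \beta x+\alpha \pmod 1,
\end{equation}
where $\beta>1$ is fixed and $\alpha\in[0,1)$ is the parameter. If we write
$$p_n^+=T^n(0),\qquad p_n^-=\lim_{x\uparrow1}T^n(x),$$
matching means that $p_n^+=p_n^-$ for some $n$. Let $\EE_\beta$ be the set of $\alpha$ for which this fails. The invariant density is proportional to $\sum_n\beta^{-n}(1_{[0,p_n^-)}-1_{[0,p_n^+)})$, see \cite{P}, so matching turns it into a step function.

Which slopes admit matching, and how much of parameter space does it take up? This question was raised by Bruin, Carminati and Kalle \cite{BCK} for \eqref{eq:T}, and by Bruin, Carminati, Marmi and Profeti \cite{BCMP} for a related family $(Q_\gamma)$. In this paper we answer it for Salem slopes in \eqref{eq:T}.

\subsection{Prevalence of matching}
Matching forces $\beta$ to be an algebraic integer. By \cite{BCK}, the set $\EE_\beta$ has Hausdorff dimension less than one for quadratic Pisot numbers and for the tribonacci number. Bruin and Keszthelyi \cite{BK} gave another approach, and Dajani and Huang \cite{DH} proved that $\EE_\beta$ is null for all generalised multinacci numbers. All these slopes are Pisot numbers, for which the differences $p_n^--p_n^+$ range over a finite set.

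The other slopes for which matching was observed in \cite{BCK} are \emph{Salem numbers}: algebraic integers $\beta>1$ whose other conjugates lie in the closed unit disc, at least one of them on its boundary. Their degree is even and at least four. The experiments of \cite{BCK} suggest that matching is prevalent for the Salem root of $x^4-x^3-x^2-x+1$, and they leave Lehmer's number, of degree ten, undecided. To our knowledge, it has not been decided for any Salem number whether $\EE_\beta$ is null. The answer depends only on the degree.

\begin{theorem}\label{thm:main}
Let $\beta$ be a Salem number.
\begin{enumerate}
\item[(a)] If $\beta$ has degree four, then $T_\alpha$ has matching for Lebesgue almost every $\alpha$.
\item[(b)] If $\beta$ has degree at least six, then $\EE_\beta\cap(0,1-1/\beta)$ has positive measure.
\end{enumerate}
\end{theorem}

Part (a) is proved in Section~\ref{sec:param} and part (b) in Section~\ref{sec:six}. In particular, prevalent matching does not require a Pisot slope, and it fails for Lehmer's number.

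\subsection{Density of matching}
The topological picture does not depend on the degree.

\begin{theorem}\label{thm:dense}
For every Salem number $\beta$, the set $\EE_\beta\cap(0,1-1/\beta)$ is nowhere dense. If $\beta>(1+\sqrt5)/2$, then all of $\EE_\beta$ is nowhere dense.
\end{theorem}

The proof is in Section~\ref{sec:param}. Thus from degree six on, the matching intervals are dense in $(0,1-1/\beta)$, and yet they miss a set of positive measure there.

\subsection{The family $(Q_\gamma)_\gamma$}
The maps of \cite{BCMP} are $Q_\gamma(x)=x+1$ for $x\le\gamma$ and $Q_\gamma(x)=1+s(1-x)$ for $x>\gamma$.

\begin{corollary}\label{cor:Q}
Let $s$ be a Salem number. Then $Q_\gamma$ has matching for almost every $\gamma<0$ if and only if $s$ has degree four.
\end{corollary}

\begin{proof}
For $\gamma<0$ the first return map to $(\gamma,\gamma+1]$ is $x\mapsto s^2x+1-s^2\pmod 1$. This is a translate of $T_\alpha$ with $\beta=s^2$ and $\alpha\equiv(s^2-1)(\gamma-1)$. Each return uses the expanding branch exactly twice, so the two notions of matching agree outside a countable set of $\gamma$. Finally, $s^2$ is a Salem number of the same degree as $s$.
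\end{proof}

\subsection{Matching as a random walk}
The images of $p_n^--p_n^+$ under the complex embeddings of $\Q(\beta)$ form a vector in $\R^{\deg\beta-2}$, and matching means that this vector hits the origin. If it moved like a random walk, Theorem~\ref{thm:main} would be P\'olya's theorem. Boyd \cite{Bo} proposed a model of this kind as a heuristic for the periodicity of $\beta$-expansions. Here the randomness comes from the parameter, and there are three main obstacles.

First, the two orbits are functions of the same variable, so their independence has to be proved. In Section~\ref{sec:clt} we use a discrete form of Krylov's maximum principle \cite{Kr}, as is done for random walks in balanced environments \cite{Law,DGR}.

Second, dimension two is critical, and a central limit theorem does not imply recurrence. The walk must be isotropic up to an error $o(1/\log\rho)$, on average, at distance $\rho$. We obtain this from positive definiteness (Section~\ref{sec:merge}) and a coupling with polynomial rate (Section~\ref{sec:coupling}). The coupling combines an entropy argument in the manner of \cite{KV} with a multiscale scheme like that of \cite{BCDG}.

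Third, the origin must be accessible at all. For this we adapt Schief's use of maximal configurations \cite{Sc} (Section~\ref{sec:merge}) and the clique argument in Trahtman's road colouring theorem \cite{T} (Section~\ref{sec:param}).

\section{Pairs of orbits}\label{sec:pairs}

\subsection{Conjugates}
From now on $\beta$ is a Salem number of degree $2m+2$, and $D=2m$. It is a unit, and its other conjugates are $\beta^{-1}$ and $\theta_1^{\pm1},\dots,\theta_m^{\pm1}$. The $\theta_l$ have modulus one and are not roots of unity. For $e\in\Q(\beta)$ let $e^*\in\R$ be its image under $\beta\mapsto\beta^{-1}$, and let $e^c\in\C^m=\R^D$ be its image under $\beta\mapsto\theta:=(\theta_1,\dots,\theta_m)$. Products in $\C^m$ are coordinatewise, and $\langle\cdot,\cdot\rangle$ is the real inner product. The letters $c,C$ denote positive constants that may change from line to line.

The map $e\mapsto(e,e^*,e^c)$ embeds $\Lambda:=\Z[\beta]$ as a lattice. Since norms are integers,
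\begin{equation}\label{eq:norm}
|e|\,|e^*|\,|e^c|^D\ge c\qquad(0\ne e\in\Lambda).
\end{equation}

Call $\alpha$ \emph{generic} if $\alpha\notin\Q(\beta)$. We have $T^nx\equiv\beta^nx+\alpha\frac{\beta^n-1}{\beta-1}\pmod\Lambda$. So for generic $\alpha$ the orbit of a point of $\Lambda$ never returns to $\Lambda$, and
\begin{equation}\label{eq:cosets}
p_j^+-p_k^-\in\Lambda\quad\Longrightarrow\quad j=k.
\end{equation}
In particular, a generic matching parameter lies in an open interval of matching parameters.

\subsection{Regular parameters}
Let $\LL\phi(x)=\beta^{-1}\sum_{Tw=x}\phi(w)$. We use the following standard facts \cite{HK,BG}. The operator $\LL$ is quasicompact on $BV$ with spectral radius one, and its eigenvalues of modulus one are semisimple roots of unity. An ergodic absolutely continuous invariant probability has a $BV$ density that is bounded below on its support, and this support is a finite union of intervals.

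On the circle, $T$ expands every arc that does not have $0$ in its interior. So every invariant finite union of arcs is a neighbourhood of $0$. Hence the invariant probability $\mu=h\,dx$ is unique, and its support $W$ is the smallest such closed union. Call $\alpha$ \emph{regular} if it is generic and $W$ is the whole circle.

\begin{lemma}\label{lem:regular}
Let $\alpha$ be generic.
\begin{enumerate}
\item[(a)] If $\alpha$ is regular, then $h\ge c$, and for some $\lambda\in(1/\beta,1)$
\begin{equation}\label{eq:mix}
\Big\|\LL^n\phi-h\int\phi\Big\|_\infty\le C\lambda^n\|\phi\|_{BV}.
\end{equation}
\item[(b)] If $\alpha<1-1/\beta$, then $\alpha$ is regular.
\item[(c)] If $\beta>(1+\sqrt5)/2$ and $\alpha$ is not regular, then $\tilde\alpha=(\alpha\beta-1)/(\beta-1)$ is regular, and $\alpha\in\EE_\beta$ if and only if $\tilde\alpha\in\EE_\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Another eigenvalue of modulus one would give a non-constant step function $g$ on the circle with $g\circ T=\zeta g$. It has a jump at some $x\neq0$. If $x$ is one of the $p_n^\pm$, all its images are jumps. Otherwise all its preimages are jumps. Either way there are infinitely many, a contradiction.

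Suppose now that $W$ is not the circle, and let $W_0=[-u,v]$ be its component around $0$. The right and left halves of $W_0$ return to $W_0$ in one piece, after $i$ and $j$ steps, say. Thus $\beta^iv\le u+v$ and $\beta^ju\le u+v$, so
$$\beta^{-i}+\beta^{-j}\ge1 .$$
The return map $R$ is expanding, so $R(0^+)<0<R(0^-)$.

(c) Here $i=j=1$ and $\beta<2$. The arc $[R(0^+),R(0^-)]=[\alpha-1,\alpha+\beta-2]$ is invariant, so it equals $W$. Rescaling it to $[0,1]$ turns $T$ into $T_{\tilde\alpha}$, and $p_1^+,p_1^-$ into $0,1$.

(b) Put $t=\alpha/(\beta-1)$ and translate by $t$. Now $T$ acts on $[t,t+1)$ by $x\mapsto\beta x-k$ with digits $k\ge0$, and $W_0=[t+1-u,t+1+v]$. The iterates of $[t,\beta t]$ cover the circle, so $t+v<\beta t$.

For the right half we get $t+1-u\le T^i(t)\le\beta^it$. The orbit of $(t+1)^-$ starts with a digit $\ge1$ and is in $(t,\beta t)$ at time $j$. So its $j$-th digit is $\ge1$, and even $\ge 2$ if $j=1$. Hence $R(x)\le\beta^jx-\beta^{j-1}$ on the left half. Since $R(t+1-u)\ge t+1-u$,
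$$\beta^it\ge t+1-u\ge\frac1{\beta(1-\beta^{-j})}\ge\beta^{i-1}.$$
Thus $t\ge1/\beta$, that is, $\alpha\ge1-1/\beta$.
\end{proof}

Part (c) covers all Salem numbers of degree four. Indeed, $(\beta+\beta^{-1}-2)(2-\theta_1-\theta_1^{-1})$ is then a positive integer, so $\beta+\beta^{-1}>9/4>\sqrt5$.

Until the end of Section~\ref{sec:merge}, $\alpha$ is a fixed regular parameter.

\subsection{The chain of states}
Let $a(x)=\lfloor\beta x+\alpha\rfloor$ be the digit of $x$, let $\bar a=a-\mu(a)$, and put
$$S_n(x)=\sum_{k<n}\theta^{-k-1}\bar a(T^kx)\in\C^m .$$
We say that $x$ and $y$ \emph{merge}, and write $x\sim y$, if $T^nx=T^ny$ for some $n$. In that case $y-x\in\Lambda$ and
\begin{equation}\label{eq:merge}
S_k(y)-S_k(x)=(y-x)^c\qquad(k\ge n).
\end{equation}

\begin{definition}
A \emph{state} is a pair $\sigma=(I,d)$, where $d\in\R$ and $I$ is an open interval with $I,I+d\subset(0,1)$. We identify it with the segment $\{(x,x+d):x\in I\}$, and we put $\ell(\sigma)=1+\log(1/|I|)$.
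\end{definition}

Under $\P_\sigma$, the point $x$ is uniform in $I$ and $y=x+d$. Put $x_n=T^nx$, $y_n=T^ny$ and $d_n=y_n-x_n$. The \emph{cylinders} of order $n$ are the maximal subintervals of $I$ on which the first $n$ digits of both $x$ and $y$ are constant. Let $I_n$ be the image under $T^n$ of the cylinder of $x$. The \emph{descendants} $\sigma_n=(I_n,d_n)$ form a Markov chain, and given $\sigma_0,\dots,\sigma_n$ the point $x_n$ is uniform in $I_n$. With $Z_n=S_n(x)-S_n(y)$ we have
\begin{equation}\label{eq:dn}
d_n=\beta^nd+e_n,\qquad e_n\in\Lambda,\quad |e_n^*|\le C,\quad e_n^c=\theta^nZ_n,\quad |Z_n|\le Cn .
\end{equation}

Fix a large constant $B$. A \emph{lattice state} is a state with $d\in\Lambda$ and $|d^*|\le B$, and its \emph{radius} is $|d^c|$. Its descendants are lattice states, and we call $\theta^{-n}d_n^c=d^c+Z_n$ the \emph{position} at time $n$. If only $d\in\Lambda$, then $\sigma_n$ is a lattice state for large $n$.

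\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] $\E_\sigma|I_n|^{-1}\le C+C\lambda^n|I|^{-1}$.
\item[(b)] If $f$ depends on finitely many digits, $\mu(f)=0$ and $|w_k|\le1$, then
$$\Big\|\sum_{k<n}w_kf(x_k)\Big\|_{L^p(\P_\sigma)}\le C_{p,f}\big(\sqrt n+\ell(\sigma)\big)\qquad(p<\infty).$$
\item[(c)] There is an open interval $V$ such that, for every interval $J$ and all $n\ge n(|J|)$, at least $c|J|\beta^n$ branches of $T^n|_J$ cover $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The left side is the number of cylinders divided by $\beta^n|I|$. Cylinders are separated by points where $x_k=0$ or $y_k=0$ for some $k\le n$. By \eqref{eq:mix}, there are at most $C\beta^k(|I|+\lambda^k)$ such points for each $k$.

(b) By \eqref{eq:mix},
\begin{equation}\label{eq:drift}
\sum_k|\E_\sigma f(x_k)|\le C\sum_k\min(1,\lambda^k/|I|)\le C\ell(\sigma).
\end{equation}
So the Doob martingale of the sum has increments bounded by $C\ell(\sigma_j)+C\ell(\sigma_{j+1})$. By (a), these are bounded in $L^p$ once $j\ge C\ell(\sigma)$. Estimate the first $C\ell(\sigma)$ terms trivially, and apply Burkholder's inequality to the rest.

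(c) By (a) with $d=0$, at least $|J|\beta^n/2$ branches have an image containing an interval of a fixed finite grid. Fix $x\in(0,1)$ different from all $p_k^\pm$. By Lemma~\ref{lem:regular}(a), for some $n_1$ it has a $T^{n_1}$-preimage in the interior of every grid interval. Take for $V$ a small neighbourhood of $x$.
\end{proof}

Call a state \emph{large} if $|I|\ge\delta_0$. By (a) we can fix $\delta_0$ so that $\sigma_n$ is large with probability at least $3/4$ when $n\ge C\ell(\sigma)$, and so that the probability of seeing no large state up to time $n$ is at most $Ce^{-cn}/|I|$. A \emph{block of length $N$} starts at a large state, runs $N$ steps, and then waits for a large state. The waiting time has an exponential tail, uniformly in $N$.

A \emph{return vector} is a number $r\ne0$ such that, for some $k$, we have $T^kx=T^k(x+r)$ on a subinterval of $V\cap(V-r)$. Return vectors exist by (c).

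\subsection{A martingale}
By \eqref{eq:mix}, the limit $\Psi(x)=\lim_n\int_0^xS_n$ exists uniformly. Let $M_n$ be the slope of the chord of $\Psi-\Psi(\cdot+d)$ over the cylinder of order $n$ containing $x$. This is a martingale, and by \eqref{eq:drift}
\begin{equation}\label{eq:MZ}
|M_n-Z_n|\le C\ell(\sigma_n),\qquad |\E_\sigma Z_n|\le C\ell(\sigma).
\end{equation}
For a unit vector $v$ put $\Psi_v=\langle v,\Psi\rangle$.

\begin{lemma}\label{lem:rough}
The function $\Psi_v$ is not absolutely continuous on any interval $J$.
\end{lemma}

\begin{proof}
Let $r$ be a return vector. By Lemma~\ref{lem:basic}(c), for large $n$ there is a union of intervals, of measure bounded below, on which $x$ and $x+\beta^{-n}r$ lie in $J$ and merge. By \eqref{eq:merge}, the slope of $\Psi_v(\cdot+\beta^{-n}r)-\Psi_v$ there is $\langle v,\theta^{-n}r^c\rangle$. No coordinate of $r^c$ vanishes, so this does not tend to $0$. If $\Psi_v$ were absolutely continuous on $J$, this would contradict the continuity of translations in $L^1$.
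\end{proof}

Correlations decay exponentially and the $\theta_l^{\pm1}$ are distinct. So the covariance of $S_N$ under $\mu$ is $N\Sigma+O(1)$, where $\Sigma$ acts as a scalar on each factor of $\C^m$. If one of these scalars vanished, a coordinate of $S_N$ would be bounded in $L^2$, contrary to Lemma~\ref{lem:rough}. We rescale the norm on each factor so that $\Sigma=\frac12\Id$. Discarding the first $C\log N$ terms, we get for fixed $A$ and $|I|\ge N^{-A}$
\begin{equation}\label{eq:cov}
\E_\sigma[S_N(x)\otimes S_N(x)]=\tfrac N2\Id+O(\sqrt N\log N).
\end{equation}

Call $\sigma$ \emph{degenerate in the direction $v$} if $\Psi_v(\cdot+d)-\Psi_v$ is affine on $I$. This is a closed condition on $(I,d,v)$. On each branch of $T^j$ the function $\Psi_v-\beta^{-j}\Psi_{\theta^jv}\circ T^j$ is affine, so $\sigma_j$ is then degenerate in the direction $\theta^jv$. Let $\FF$ be the set of all $d$ that occur in a large state that is degenerate in some direction.

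\begin{lemma}\label{lem:finite}
The set $\FF$ is a finite subset of $\Q(\beta)$.
\end{lemma}

\begin{proof}
If $\FF$ is infinite, there are large degenerate triples $(I^i,d^i,v^i)\to(I,d,v)$ with $d^i\ne d$. Fix a small $\eps$, and choose $j=j(i)$ with $\eps\le\beta^j|d^i-d|<\beta\eps$. The map $T^j$ has $O(\beta^j)$ discontinuities. Remove from $I\cap I^i$ the points $x$ for which one of them lies between $x+d$ and $x+d^i$; they have measure $O(\eps)$. What remains contains an interval of length $c\beta^{-j}$ on which all three itineraries are constant, with $c$ independent of $\eps$.

Apply $T^j$, let $i\to\infty$ along a subsequence, and subtract the two degeneracy relations. Since $|\theta^jv^i-\theta^jv|\to0$, we get a unit vector $w$, a number $\eps'\in[\eps,\beta\eps]$, and an interval of length $c$ on which $\Psi_w(\cdot+\eps')-\Psi_w$ is affine. Add up translates of this relation and let $\eps\to0$. For some unit vector $w$ and some interval, $\Psi_w(\cdot+t)-\Psi_w$ is then affine for all small $t>0$. So $\Psi_w$ is a polynomial there, contrary to Lemma~\ref{lem:rough}.

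A large degenerate state has large descendants at all late times. Two of them, at times $j\ne k$, have the same difference. By \eqref{eq:dn}, $(\beta^j-\beta^k)d\in\Lambda$.
\end{proof}

\begin{lemma}\label{lem:elliptic}
Let $0<\eta<1/2$, and let $\sigma$ be large with $\dist(d,\FF)\ge\eta$. Then for all unit vectors $v$ and all $n\ge C\log(1/\eta)$,
$$\E_\sigma|\langle v,M_n-M_0\rangle|\ge c/\log(1/\eta).$$
\end{lemma}

\begin{proof}
Fix a small $\eta_0$, and suppose first that $\dist(d,\FF)\ge\eta_0$. By compactness, the uniform distance on $I$ between $\Psi_v-\Psi_v(\cdot+d)$ and its chord is bounded below. For a fixed large $n_0$, the same holds for its linear interpolation over the cylinders of order $n_0$. Hence $\E_\sigma|\langle v,M_{n_0}-M_0\rangle|\ge c$.

Suppose next that $\dist(d,\FF)=|d-f|=u<\eta_0$ with $f\in\FF$, and let $i=\lceil\frac12\log_\beta(1/u)\rceil$. Then $d_i=f_i\pm\beta^iu$, where $f_i=\beta^if+e_i$ has bounded denominator, $|f_i^*|\le C$ and $|f_i^c|\le Ci$. By \eqref{eq:norm}, each point of $\FF$ either equals $f_i$ or is at distance at least $ci^{-D}$ from it. If $\eta_0$ is small, it follows that $\dist(d_i,\FF)\ge\sqrt u$, and $\sigma_i$ is large with probability at least $1/2$.

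Repeat this at most $\log_2\log(1/\eta)+C$ times. With probability at least $c/\log(1/\eta)$ we arrive in the first case, at a stopping time $\tau\le C\log(1/\eta)$. Finally, $\E|\langle v,M_{\tau+n_0}-M_\tau\rangle|\le2\E|\langle v,M_n-M_0\rangle|$.
\end{proof}

\section{Far pairs are diffusive}\label{sec:clt}

We start with the maximum principle, in the form we need.

\begin{lemma}\label{lem:abp}
Let $(X_j)_{0\le j\le J}$ be a martingale in $\R^D$ for a filtration $(\mathcal G_j)$ on a finite probability space, with $X_0=0$ and $\E|X_J|^2\le R^2$. Let $G_j\in\mathcal G_j$, $j<J$, be events on which
$$\E\big(|\langle q,X_{j+1}-X_j\rangle|\,\big|\,\mathcal G_j\big)\ge3|q|\qquad(q\in\R^D).$$
Suppose that the values of $X_j$ on $G_j$ are covered by $b_j$ sets of diameter one. Then
$\sum_j\P(G_j)\le C\big(R^D\sum_jb_j\big)^{1/(D+1)}$.
\end{lemma}

\begin{proof}
Let $H=\sum_j\P(G_j)>0$. For $|q|\le H/(2R)$ put
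$$u_j^q=\E\Big(\sum_{i\ge j}1_{G_i}-\frac{H}{4R^2}|X_J|^2\,\Big|\,\mathcal G_j\Big)+\langle q,X_j\rangle,\qquad \Phi_j(q)=\max u_j^q .$$
Then $\Phi_0\ge3H/4$, $\Phi_J\le H/4$, and $u_j^q=1_{G_j}+\E(u_{j+1}^q|\mathcal G_j)$. So $\Phi_j-\Phi_{j+1}\le1$, and $\Phi_j\le\Phi_{j+1}$ unless $u_j^q$ is maximal on an atom in $G_j$. For every $q$, the latter therefore happens for at least $H/2$ values of $j$.

Suppose it happens at time $j$ for $q$ and $\tilde q$, on atoms $\omega$ and $\tilde\omega$ with $|X_j(\omega)-X_j(\tilde\omega)|\le1$. Then $\Phi_j(\tilde q)-u_j^{\tilde q}(\omega)\le|q-\tilde q|$. On $\omega$, the variables $\Phi_j(q)-u_{j+1}^q$ and $\Phi_j(\tilde q)-u_{j+1}^{\tilde q}$ are non-negative if we retain, as we may, only times at which $\Phi_j>\Phi_{j+1}$. Their conditional means are $1$ and at most $1+|q-\tilde q|$, and they differ by $\langle\tilde q-q,X_{j+1}\rangle$ plus a constant. Hence
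$$3|q-\tilde q|\le2+2(1+|q-\tilde q|),$$
that is, $|q-\tilde q|\le4$. Integrating over $q$ gives $H(H/R)^D\le C\sum_jb_j$.
\end{proof}

\begin{proposition}\label{prop:clt}
Fix $A$. For each $N$ let $\sigma$ be a state with $|I|\ge N^{-A}$, and suppose that
\begin{equation}\label{eq:notrap}
\P_\sigma\Big(\min_{n\le N}\dist(d_n,\FF)<N^{-A}\Big)\to0\qquad(N\to\infty).
\end{equation}
Then $\frac1N\E_\sigma[S_N(x)\otimes S_N(y)]\to0$ and $\frac1N\E_\sigma[Z_N\otimes Z_N]\to\Id$. Moreover, $Z_N/\sqrt N$ converges in law to a standard Gaussian.
\end{proposition}

\begin{proof}
Let $f,g$ depend on finitely many digits, with $\mu(f)=0$, and let $|\zeta|=1$. We claim that
\begin{equation}\label{eq:decor}
\frac1N\sum_{n<N}\zeta^n\,\E_\sigma[f(x_n)g(y_n)]\to0 .
\end{equation}
Put $K=\lfloor\frac12\log_\beta N\rfloor$ and
$$G(t)=\int\Big|\frac1K\sum_{k<K}\zeta^kf(T^kx)\,g(T^k(x+t))\Big|\,dx,$$
where we integrate over the $x$ with $x,x+t\in(0,1)$. This function is $C\sqrt N$-Lipschitz. Lemma~\ref{lem:basic}(b) and Fubini's theorem give $\int G^p\le C_pK^{-p/2}$. So $\{G>K^{-1/4}\}$ is contained in a union $Y$ of grid intervals of length $1/N$, with $|Y|=O(K^{-p})$ for every $p$. Given $\sigma_n$, the mean of the next $K$ terms of \eqref{eq:decor} has modulus at most $G(d_n)/|I_n|$. By Lemma~\ref{lem:basic}(a), it is enough to prove that $\sum_{n<N}\P_\sigma(d_n\in Y)=o(N)$.

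For $CK\le n\le N-K$, let $G_n$ be the event that $d_n\in Y$ and
$$|I_n|\ge1/K,\qquad|Z_n|\le K\sqrt N,\qquad \P\big(\dist(d_{n+K},\FF)<N^{-A}\,\big|\,\sigma_n\big)\le\tfrac14 .$$
These three conditions fail with probability $o(1)$, uniformly in $n$. On $G_n$, Lemma~\ref{lem:elliptic} with $\eta=N^{-A}$ applies to $\sigma_{n+K}$ with conditional probability at least $1/2$. So for some $L\le CK$, the conditional mean of $|\langle v,M_{n+L}-M_n\rangle|$ is at least $c/K$ for all unit vectors $v$.

By \eqref{eq:norm} and \eqref{eq:dn}, the values of $d_n$ on $G_n$ are $c(K\sqrt N)^{-D}$-separated. So $Z_n$ takes at most $C|Y|(K\sqrt N)^D$ values on $G_n$, and $|M_n-Z_n|\le CK$ there. Apply Lemma~\ref{lem:abp} to $CK(M_n-M_0)$, sampled at time $0$ and along each residue class modulo $L$. This gives
$$\sum_n\P_\sigma(G_n)\le K^C\big(N^{D/2}\cdot N\cdot|Y|N^{D/2}\big)^{1/(D+1)}=K^C|Y|^{1/(D+1)}N=o(N),$$
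which proves \eqref{eq:decor}.

For $k,l\ge C\log N$ we have $|\E_\sigma[\bar a(x_k)\bar a(y_l)]|\le C\lambda^{|k-l|}$, by conditioning on the chain up to time $\min(k,l)+1$. So it suffices to sum along each diagonal $k-l=\text{const}$, and \eqref{eq:decor} gives the first assertion. The second follows from \eqref{eq:cov}.

For the third, cut the time interval into $J$ equal parts. With probability tending to one, each part starts at a state satisfying the hypotheses, with a larger $A$. The increment of $Z$ over it then has conditional mean $O(\log N)$, covariance $(\Id+o(1))N/J$, and third moment $O((N/J)^{3/2})$. Use Lindeberg's replacement argument, and let $N\to\infty$ and then $J\to\infty$.
\end{proof}

Since the states are arbitrary, the convergence is uniform. Condition \eqref{eq:notrap} holds, with a larger $A$, for lattice states whose radius $\rho$ satisfies $N^{1/2+\eps}\le\rho\le N^A$. Indeed, by Lemma~\ref{lem:basic}(b) the radius stays in $[\rho/2,2\rho]$ up to time $N$, except with probability $O(N^{-p})$ for every $p$, and then \eqref{eq:norm} applies.

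In particular the chain can be steered. Let $\sigma$ be a lattice state of sufficiently large radius $\rho$, with $|I|\ge\rho^{-2}$. If $\rho^{1/10}\le N\le\rho^{3/2}$ and $|w|\le\sqrt N$, then
\begin{equation}\label{eq:steer}
\P_\sigma\big(|Z_N-w|\le\sqrt N/4,\ |I_N|\ge1/N\big)\ge c .
\end{equation}

\section{Coupling}\label{sec:coupling}

In this section we also assume that $\alpha\in\EE_\beta$. Let $\nu_\sigma^n$ be the law of $(x_n,y_n)$ under $\P_\sigma$. Two states \emph{meet} if their images under some $(T\times T)^n$ share a segment.

\begin{lemma}\label{lem:meet}
Let $e\in\Lambda$. For almost every $d$, any two states $(I,d)$ and $(\tilde I,d+e)$ meet.
\end{lemma}

\begin{proof}
Call a state \emph{confluent} if any two of its subsegments meet. Among confluent states, meeting is an equivalence relation.

\emph{Step 1: almost every point of $(0,1)^2$ lies in a confluent state.}
Let $H_n(\sigma)$ be the entropy of $\nu_\sigma^n$ relative to length in $x$. Then $H_0(\sigma)=\log|I|$. Also $H_n(\sigma)\le C\log(n+2)$, because $d_n$ takes $O(n^D)$ values. Choose $(x,y)$ uniformly in the square and let $\sigma_0$ be the maximal state through it. By concavity, $h_k=\E H_{n-k}(\sigma_k)$ is non-increasing in $k$. By Lemma~\ref{lem:basic}(a), $h_0-h_n\le C\log(n+2)$.

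Suppose that the exceptional points have $\mu\times\mu$-measure $3\eps>0$. Choose $\delta$ so that, for all $k$, the point $x_k$ is within $\delta$ of $\partial I_k$ with probability less than $\eps$. For suitable $l$ and $c$, a set of points of $\mu\times\mu$-measure at least $2\eps$ has the following property: the diagonal segment of radius $\delta$ around the point contains two entire cylinders of order $l$, of length at least $c$, that do not meet. The law of $(x_k,y_k)$ tends to $\mu\times\mu$ in total variation. So for $k_0\le k\le n-l$, with probability at least $\eps/2$, the mixture
$$\nu_{\sigma_k}^{n-k}=\E\big(\nu_{\sigma_{k+l}}^{n-k-l}\,\big|\,\sigma_k\big)$$
has two mutually singular components of weight at least $c$. Hence $h_k-h_{k+l}\ge c'>0$ for all these $k$. This is impossible for large $n$.

\emph{Step 2.}
Write $P\approx P'$ if the points $P,P'$ lie in confluent states that meet. Outside a null set, $P\approx P'$ if and only if their images under $T\times T$ are so related. Let $G$ be the set of $g\in\R^2$ for which the measure of $\{P:P\not\approx P+\beta^{-n}g\}$ tends to $0$. This is a group, it is invariant under $\beta^{\pm1}$, and by Step 1 it contains all $(t,t)$. We claim that the ideal $\mathfrak a=\{r\in\Lambda:(0,r)\in G\}$ equals $\Lambda$.

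Let $r$ be a return vector and $\delta>0$. By Lemma~\ref{lem:basic}(c), for large $n$ every interval of length $\delta$ has a subinterval on which $y\sim y+\beta^{-n}r$. So $P\approx P+(0,\beta^{-n}r)$ whenever both points are centres of confluent states of radius $\delta$. Thus $\mathfrak a$ contains all return vectors.

For large $n$, every $x\in(0,1)$ is interior to the image of a branch of $T^n|_V$. Indeed, by Lemma~\ref{lem:regular}(a), branches over a compact subinterval of $V$ cover a left and a right neighbourhood of $x$. The first extends across $x$ unless $x=p_j^-$ for some $j$, and the second does unless $x=p_k^+$ for some $k$. By \eqref{eq:cosets}, both equalities together would mean matching.

Each branch has the form $w\mapsto\beta^nw+\alpha\frac{\beta^n-1}{\beta-1}-b$ with $b\in\Lambda$. If two images overlap, the two values of $b$ differ by $\beta^n$ times a return vector. Since $(0,1)$ is connected, all branches of $T^n|_V$ have the same $b$ modulo $\mathfrak a$. For $T^{n+1}|_V$ the values are $\beta b+k$, where $k$ runs through all digits, and these too agree modulo $\mathfrak a$. Hence $1\in\mathfrak a$.

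\emph{Step 3.}
So $G$ contains every $g=(t,t+r)$ with $r\in\Lambda$. The inverse branches of $(T\times T)^n$ on $V^2$ have disjoint images, of total area bounded below. Pulling back by them shows that $P\approx P+g$ for almost every $P\in V^2\cap(V^2-g)$. For a fixed large $n$, every point of the square has an $n$-th preimage in $V^2$, and the preimages of $P$ and $P+g$ differ by one of finitely many vectors of the same form as $g$. So the conclusion holds on the whole square. Now apply Fubini's theorem.
\end{proof}

Meeting is an open condition on $d$, and it suffices to test intervals from a finite grid. So compactness gives the following form of the lemma.
\begin{itemize}
\item[($*$)] Let $\delta>0$ and a finite set of $e\in\Lambda$ be given. There is a finite union of intervals $Y_0$, of arbitrarily small measure, and there are $n_0$ and $c$, with this property. Any states $(I,d)$, $(\tilde I,d+e)$ with $|I|,|\tilde I|\ge\delta$ and $d\notin Y_0$ have $n_0$-th descendants sharing a segment of length $c$.
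\end{itemize}

\begin{proposition}\label{prop:coupling}
Given $A,\eps>0$, there is $c>0$ such that the following holds for large $N$. If $\sigma,\tilde\sigma$ are lattice states with
$$|I|,|\tilde I|\ge N^{-2},\qquad N^{1/2+\eps}\le|d^c|\le N^A,\qquad|d^c-\tilde d^c|\le N^{1/2-\eps},$$
then the total variation distance between $\nu_\sigma^N$ and $\nu_{\tilde\sigma}^N$ is at most $N^{-c}$.
\end{proposition}

\begin{proof}
Except with probability $O(1/N)$, up to time $N$ all intervals have length at least $N^{-4}$ and the radii change by at most a factor two. We give up if this fails. Let $L=2^J$ be comparable to $N^\gamma$, for a small $\gamma>0$ to be chosen. For large $N$, Proposition~\ref{prop:clt} then applies to every time span between $L^{1/2}$ and $N$. Let $\Delta$ be the distance between the two positions.

\emph{Step 1: if $\Delta\le L$, the two orbits can be made to coincide within $CL^2$ steps, with probability at least $L^{-C_1}$, where $C_1$ does not depend on $\gamma$.}
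Restart the clock. We guide both chains, independently, towards a point $z$ with $|z-d^c|\le L$, in stages $j=J,J-1,\dots,j_0+1$. Stage $j$ lasts $4^j$ steps. It succeeds if it ends with the position within $2^{j-1}$ of $z$ and with an interval of length at least $2^{1-j}$. Let $Y_0$ be given by ($*$) for $\delta=2^{-j_0}$ and the finitely many differences that are possible after the last stage.

Consider only $e\in\Lambda$ with $|e^*|\le B$. We choose $z$ so that:
\begin{enumerate}
\item[(i)] if $2^j\le L^{1/4}$, $n$ is a time in stage $j$, and $\dist(e,\FF)<2^{-(2D+3)j}$, then $|\theta^{-n}e^c-z|>C4^j$;
\item[(ii)] if $n$ is the final time and $e\in Y_0$, then $|\theta^{-n}e^c-z|>2^{j_0}$.
\end{enumerate}
By \eqref{eq:norm}, an interval of length $u$ contains at most $1+CuL^D$ such $e$ with $e^c$ in a given ball of radius $2L$. So (i) excludes a proportion of points $z$ that is at most
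$$C\sum_{2^{j_0}<2^j\le L^{1/4}}4^{(D+1)j}\big(2^{-(2D+3)j}+L^{-D}\big)\le C2^{-j_0}+CL^{-1/2},$$
and (ii) excludes at most $C2^{Dj_0}(|Y_0|+o(1))$. Choosing first $j_0$ large and then $|Y_0|$ small, we find a suitable $z$.

By (i) and \eqref{eq:dn}, Proposition~\ref{prop:clt} also applies to the short stages, with a fixed exponent. So if $j_0$ and $N$ are large, each stage succeeds with conditional probability at least $c(D)>0$. By (ii), we can then use ($*$). To realise the overlap as a coupling, cut the two final intervals into three pieces of length bounded below, the middle pieces being equal. This does not change the law of the orbits, and after a failure both chains are again in states, with $\Delta\le CL^2$.

\emph{Step 2.}
Suppose that $L<\Delta\le N^{1/2-\eps/2}$. Two Gaussians of standard deviation $H\Delta$ whose means are $\Delta$ apart can be coupled to agree with probability $1-O(1/H)$. By H\"older's inequality, the square root of their distance then has mean $O(H^{-1/4}\sqrt\Delta)$. Fix $H$ large, and run both chains for a round of $\lceil(H\Delta)^2\rceil$ steps. By Proposition~\ref{prop:clt} and Lemma~\ref{lem:basic}(b), they can be coupled so that the new distance satisfies $\E\sqrt{\Delta'}\le\frac12\sqrt\Delta$.

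Start from $\Delta\le N^{1/2-\eps}$. Except with probability $O(N^{-\eps/4})$, within $C\log N$ rounds the distance drops to $L$ or less without ever exceeding $N^{1/2-\eps/2}$. This takes $O(N^{1-\eps}\log N)$ steps. Now alternate this procedure with Step 1, $L^{C_1+1}$ times, choosing $\gamma$ so that $L^{C_1+1}\le N^{\eps/8}$ and $CL^2\le N^{1/2-\eps}$. The total time is less than $N$, and the probability of failure is $O(N^{-\eps/8})+e^{-L}$.
\end{proof}

\section{Far pairs can merge}\label{sec:merge}

In this section we assume that $\alpha\in\EE_\beta$ is regular and that $\{p_n^+\}$ is dense in $[0,1]$. We use Propositions~\ref{prop:clt} and \ref{prop:coupling} only with small $\eps$.

\subsection{Accessibility}
Call a state \emph{dead} if $x\not\sim x+d$ for all $x\in I$. If $x\sim x+d$, the same holds on a right neighbourhood of $x$. So a state that is not dead merges with positive probability.

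\begin{proposition}\label{prop:alive}
The radii of large dead lattice states are bounded.
\end{proposition}

\begin{proof}
Suppose not. This assumption persists when $B$ is increased.

\emph{Step 1: for every $B$ and almost every $x$, the set $\mathcal N(x)=\{d:x\sim x+d,\ |d^*|\le B\}$ is finite.}
Descendants of dead states are dead. So for every $z$ with $|z|$ large there is a dead lattice state with $|d^c-z|\le|z|^{1/10}$ and $|I|\ge|z|^{-1/4}$. To find it, fix a very large $n$, steer the position of a dead state to $\theta^{-n}z$ by \eqref{eq:steer} with $N\asymp\rho^{1/6}$, and keep it there until time $n$.

Let $\sigma$ be any large lattice state of large radius $\rho$. Apply Proposition~\ref{prop:coupling} to $\sigma$ and a nearby dead state, with $N=\lfloor\rho^{1/4}\rfloor$. With probability at least $1/2$, the point $(x_N,y_N)$ lies in a dead state at distance at least $1/N$ from its ends, and then $\sigma_{2N}$ is dead. Repeat this over $\lfloor\sqrt\rho\rfloor$ blocks. Except with probability $O(\rho^{-p})$, they take fewer than $\rho^{4/5}$ steps, during which the radius stays comparable to $\rho$. So $\P_\sigma(x\sim y)=O(\rho^{-p})$ for every $p$.

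Waiting for a large state, we see that $\{x:d\in\mathcal N(x)\}$ has measure $O(|d^c|^{-p})$. This is summable over $d$.

\emph{Step 2.}
Put $z_n(w)=\sum_{k<n}\beta^{k+1-n}a(T^kw)$, and define measures on a fixed compact interval by
$$\pi_x^n=\beta^{-n}\sum_{T^nw=x}\delta_{z_n(w)},\qquad \pi_x=\lim_n\pi_x^n .$$
By \eqref{eq:mix}, $\pi_x^n(\psi)$ converges uniformly in $x$ for every continuous $\psi$, and $\pi_x$ has mass $h(x)\ge c$. The measure $dx\,\pi_x(dz)$ is invariant under $\hat T(x,z)=(Tx,z/\beta+a(x))$. It is ergodic, being a factor of the natural extension of $\mu$.

Let $\Pi_x$ be the sum, over all $y\sim x$, of $\pi_y$ translated by $(y-x)^*$. By Step 1, it is locally finite for almost every $x$. The definitions show that $\beta\,\Pi_{Tx}$ is the image of $\Pi_x$ under $z\mapsto z/\beta+a(x)$. So the functions $\Theta_u(x,z)=\Pi_x([z-u,z+u])/(2u)$ satisfy
$$\Theta_{u/\beta}\circ\hat T=\Theta_u .$$
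By the differentiation theorem for measures, $\lim_{u\to0}\Theta_u$ exists in $(0,\infty]$ almost everywhere. It is invariant, hence a constant $\kappa$. All the $\Theta_{u\beta^{-n}}$ have the same law, so $\Theta_u=\kappa<\infty$ almost everywhere. For $y\sim x$, the measure $\Pi_y$ is a translate of $\Pi_x$. Hence, for almost every $x$, we have $\Pi_x([z-u,z+u])=2\kappa u$ for $\Pi_x$-almost every $z$ and all $u$. Thus $\Pi_x$ is $\kappa$ times Lebesgue measure.

\emph{Step 3.}
Let $\psi\ge0$ be continuous, compactly supported, and positive on the interval carrying the $\pi_x^n$. For $B$ large enough,
\begin{equation}\label{eq:tile}
\sum_{d\in\mathcal N(x)}\pi_{x+d}\big(\psi(\cdot+d^*)\big)=\kappa\int\psi\qquad\text{for almost every }x .
\end{equation}
Each $\pi_y$ has mass at least $c$, so Step 2 bounds $\#\mathcal N(x)$ almost everywhere. Since merging persists to the right, it is bounded everywhere, and $\mathcal N$ is constant on an open interval to the right of a point where $\#\mathcal N$ is maximal. This interval contains some $p_k^+$.

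For $\phi\ge0$, the function $y\mapsto\pi_y^n(\phi)$ is a non-negative combination of indicators of branch images of $T^n$. So it jumps downwards only at points $p_j^-$. By \eqref{eq:cosets}, an equality $p_k^++d=p_j^-$ with $d\in\mathcal N(p_k^+)$ would give $j=k$ and $p_k^+\sim p_k^-$, which is excluded. So no term of \eqref{eq:tile} jumps downwards at $x=p_k^+$. On the other hand, at least $\#T^{-(n-k)}(0)\ge c\beta^{n-k}$ branch images start at $p_k^+$. So the term $d=0$ jumps upwards there. This contradicts \eqref{eq:tile}.
\end{proof}

\subsection{Isotropy in degree four}
If $m=1$, then $Z_N$ is a complex number, and $\E Z_N^2$ measures its deviation from isotropy.

\begin{lemma}\label{lem:iso}
Let $m=1$. There are integers $N(\rho)\in[\rho^{3/2},\rho^{2-c}]$ and a smooth function $\eps(\rho)>0$ with
$$|\rho\,\eps'(\rho)|\le\eps(\rho),\qquad \int_R^{R^2}\eps(\rho)\frac{d\rho}\rho\to0\quad(R\to\infty),$$
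such that $|\E_\sigma Z_{N(\rho)}^2|\le N(\rho)\eps(\rho)$ for all large lattice states of sufficiently large radius $\rho$.
\end{lemma}

\begin{proof}
By Baker's theorem \cite{Ba}, $|\theta^q-1|\ge cq^{-C}$ for $q\ge1$. So for some small $\kappa>0$ and all large $N$, the points $\theta^j$ with $j\le N^{1/4}$ are $N^{-4\kappa}$-dense in the unit circle. Consider lattice states with $|I|\ge1/N$ and radius $\rho\in[N^{1/2+\kappa},N^{1/2+2\kappa}]$, and put
$$\gamma(\sigma)=N^{-1}\E_\sigma[S_N(x)S_N(y)].$$
By \eqref{eq:cov}, $N^{-1}\E_\sigma Z_N^2=-2\gamma(\sigma)+O(N^{-c})$.

Let $\tilde\sigma$ be a lattice state with $|\tilde I|\ge1/N$ and $\tilde d^c=\zeta d^c+O(1)$, where $|\zeta|=1$. Choose $j\le N^{1/4}$ with $|\theta^j-\zeta|\le N^{-4\kappa}$. Then $|d_j^c-\tilde d^c|\le N^{1/2-\kappa}$. By Proposition~\ref{prop:coupling}, the orbits from $\sigma_j$ and $\tilde\sigma$ can be made to coincide after $N^{1-\kappa}$ steps, except with probability $O(N^{-c})$. By Lemma~\ref{lem:basic}(b), $S_N(\tilde x)-\theta^jS_N(x)$ then has $L^2$-norm $O(N^{1/2-c})$, and likewise for $y$. Therefore
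\begin{equation}\label{eq:equiv}
\gamma(\tilde\sigma)=\zeta^2\gamma(\sigma)+O(N^{-c}).
\end{equation}

For $w\in\C$ choose measurably $e(w)\in\Lambda$ with $e(w)$, $e(w)^*$ and $e(w)^c-w$ bounded. Regard $S_N$ as a function on $\R/\Z$. Put $\Phi(w,x)=S_N(x+e(w))$ if $|w|\le N^2$, and $\Phi=0$ otherwise. Define
$$\Gamma(z)=\frac1{\pi N^5}\iint\Phi(w+z,x)\,\Phi(w,x)\,dx\,dw ,$$
and let $\Gamma^+$ be the same integral with the second factor conjugated. By Plancherel's theorem in $w$, the function $\Gamma^+$ is the Fourier transform of some $\omega\ge0$ with $\int\omega\le C$. By Cauchy--Schwarz, $\Gamma$ is the Fourier transform of a function bounded in modulus by $\frac12(\omega(\xi)+\omega(-\xi))$.

Reduce $e(w+z)-e(w)$ modulo one. This splits the integral over $x$ into integrals over two states with $d^c=z+O(1)$, which are lattice states since $B$ is large. A state with $|I|<1/N$ contributes $O(N^{-1/2})$ to $\Gamma$ and $\Gamma^+$. So \eqref{eq:equiv} gives $\Gamma(\zeta d^c)=\zeta^2\gamma(\sigma)+O(N^{-c})$. Multiply by $\zeta^{-2}$ and average over $\zeta$. The Bessel function $J_2$ satisfies $|J_2(u)|\le C\min(u,u^{-1/2})$, so
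\begin{equation}\label{eq:bessel}
|\gamma(\sigma)|\le C\int\min\big(\rho|\xi|,(\rho|\xi|)^{-1/2}\big)\,\omega(\xi)\,d\xi+O(N^{-c}).
\end{equation}

By Proposition~\ref{prop:clt}, $\Gamma^+(z)\to0$ uniformly for $N^{1/2+\kappa/4}\le|z|\le N$. Integrating $\Gamma^+$ against a Gaussian of width $N^{1/2+\kappa/2}$ shows that the integral of $\omega$ over $|\xi|\le N^{-1/2-\kappa/2}$ tends to $0$. The other frequencies contribute $O(N^{-c})$ to \eqref{eq:bessel}. Let $\eps_j$ be the supremum of $N^{-1}|\E_\sigma Z_N^2|$ over large lattice states with $2^j\le\rho<2^{j+1}$. The kernel in \eqref{eq:bessel} has bounded sum over dyadic $\rho$. So the sum of $\eps_j$ over all dyadic shells in the range belonging to $N$ tends to $0$ as $N\to\infty$.

Finally, assign to every shell a value of $N$, so that each interval $[R,R^2]$ uses boundedly many values. Put $\eps(\rho)=\rho^{-c}+3\sum_j\eps_j\,(2^{-j}\rho+2^j/\rho)^{-1}$, with $c>0$ as small as we like.
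\end{proof}

\subsection{The probability of merging}

\begin{proposition}\label{prop:return}
There is $r_1$ such that every large lattice state of radius $r\ge r_1$ merges within $r^C$ steps with probability at least $\exp(-Cr^{1/3})$. If $\beta$ has degree four, this probability is at least $c$.
\end{proposition}

\begin{proof}
Take $r_1$ large. By Proposition~\ref{prop:alive} and compactness, large lattice states with radius in $[r_1/2,3r_1]$ merge in bounded time with probability bounded below. It remains to reach one of them. Using \eqref{eq:steer} with $N\asymp\rho^{4/3}$, we can lower the radius $\rho$ by $c\rho^{2/3}$ with probability $c$. Doing so $O(r^{1/3})$ times, and then waiting for a large state, proves the first assertion.

In degree four we use Lyapunov functions, as in \cite{Lam}. Run blocks of length $N=N(\rho)$, where $\rho$ is the current radius, and let $\rho'$ be the radius after the block. For $\rho\ge1$ put
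$$v(\rho)=\exp\Big(-C_0\int_1^\rho\eps(u)\frac{du}u\Big),\qquad V_1(\rho)=\int_1^\rho v(u)\frac{du}u,\qquad V_2(\rho)=-\frac1\rho,$$
and extend $V_1,V_2$ by constants to $\rho\le1$. The displacement $X$ over a block satisfies
$$\E X=O(1),\quad \E|X|^2=(2+o(1))N,\quad \E X^2=O(N\eps(\rho)),\quad \E|X|^p=O(N^{p/2}).$$
These follow from \eqref{eq:MZ}, Proposition~\ref{prop:clt}, Lemma~\ref{lem:iso} and Lemma~\ref{lem:basic}(b). Both $\rho/N$ and $\sqrt N/\rho$ are $O(\eps(\rho))$. So for large $\rho$, Taylor's formula gives
$$\E V_i(\rho')-V_i(\rho)=\big(\tfrac12+o(1)\big)N\Big(V_i''+\frac{V_i'}\rho\Big)+O\Big(N\eps(\rho)\frac{V_i'}\rho\Big),$$
with an implied constant independent of $C_0$. We have $V_1''+V_1'/\rho=-C_0\eps V_1'/\rho$. Choosing $C_0$ and then $r_1$ large, we get for $\rho\ge r_1$
$$\E V_1(\rho')\le V_1(\rho),\qquad \E V_2(\rho')\le V_2(\rho)-cN\rho^{-3}.$$

Stop when a block ends with radius outside $(r_1,r^4)$. Since $V_2$ is bounded, the sum of $N\rho^{-3}$ over all blocks has bounded mean. So we stop within $r^{13}$ steps, except with probability $O(1/r)$. A single block halves the radius with probability $O(\rho^{-4})$, so we end below $r_1/2$ with probability $O(1/r_1)$. By Lemma~\ref{lem:iso}, $v$ is a slowly varying function of $\log\rho$, whence $V_1(\rho)\sim v(\rho)\log\rho$. So the probability of leaving through $r^4$ is at most $V_1(r)/V_1(r^4)$, which tends to $1/4$.
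\end{proof}

\section{Prevalence and density of matching}\label{sec:param}

We pass from orbits to parameters through an explicit identity. Let $\alpha=\alpha_0+(\beta-1)u$ with $0<u<\eta$. By induction on $k$,
\begin{equation}\label{eq:shadow}
T_\alpha^k(x-u)=T_{\alpha_0}^k(x)-u\qquad\text{as long as }x,T_{\alpha_0}x,\dots,T_{\alpha_0}^kx\ge\eta .
\end{equation}
If $T_{\alpha_0}$ satisfies \eqref{eq:mix} and $x$ is uniform in an interval $I$, then
\begin{equation}\label{eq:fail}
\P(T_{\alpha_0}^kx<\eta)\le C\eta\,(1+\lambda^k/|I|).
\end{equation}

Let $\alpha_0$ be regular, let $u$ be uniform in $(0,\eta)$, and fix $w\in\Lambda\cap[0,1]$, where $1$ stands for the left limit. For small $\eta$ we have $T_\alpha w=x-u$ with $x=T_{\alpha_0}w+\beta u$. The $T_{\alpha_0}$-orbit of $T_{\alpha_0}w$ avoids $0$, so for each fixed $k$ the probability in \eqref{eq:fail} vanishes when $\eta$ is small. Summing over $k$, we see that \eqref{eq:shadow} applies up to time $\eta^{-1/2}$, except with probability $o(1)$ as $\eta\to0$.

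The next lemma is due to Bruin and Keszthelyi \cite{BK} as far as measure is concerned.

\begin{lemma}\label{lem:denseorbit}
The regular parameters for which $\{p_n^+\}$ is not dense form a null and meagre set.
\end{lemma}

\begin{proof}
Let $J$ be a rational interval, and let $\mathcal A$ be the set of $\alpha$ for which no $p_n^+$ lies in $J$. Let $\alpha_0\in\mathcal A$ be regular, and take $w=0$ above. At time $k=\lceil C\log(1/\eta)\rceil$, the point $T_{\alpha_0}^kx$ lies in the middle third of $J$ with probability bounded below. So a definite proportion of the parameters $\alpha$ is covered by intervals disjoint from $\mathcal A$. Thus $\alpha_0$ is neither a density point of $\mathcal A$ nor an interior point of its closure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and Theorem~\ref{thm:dense}]
Let $\alpha_0\in\EE_\beta$ be regular, with $\{p_n^+\}$ dense. A \emph{clique} of size $q$ for $T=T_{\alpha_0}$ consists of an open interval $J$ and numbers $0=b_1,\dots,b_q\in\Lambda$ with $J+b_i\subset(0,1)$, such that $x+b_i\not\sim x+b_j$ for all $x\in J$ and $i\ne j$.

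Cliques have bounded size. Indeed, at a late time $n$ there is an $x\in J$ for which at least half of the states $(J,b_i)$, $i\ge2$, have a large $n$-th descendant. These descendants are dead lattice states with distinct differences, and Proposition~\ref{prop:alive} bounds their number.

Take a clique of maximal size $q\ge1$, and a point $x\in J$ with $T^nx=0$ for some $n$. Put $w_i=T^n(x+b_i)\in\Lambda\cap(0,1)$ for $2\le i\le q$. Since $\alpha_0$ is generic, the orbits of these $x+b_i$ avoid $0$, so all iterates of $T$ are continuous at them. Looking just to the left of $x$, we see that no $w_i$ merges with the left limit $1$. Since there is no matching, no two of the $q+1$ points
\begin{equation}\label{eq:points}
0,\ 1,\ w_2,\ \dots,\ w_q
\end{equation}
merge under $T_{\alpha_0}$. Let $\mathcal A$ be the set of all $\alpha$ such that no two of them merge under $T_\alpha$. Only countably many sets $\mathcal A$ arise in this way.

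Apply \eqref{eq:shadow} to the points \eqref{eq:points} up to time $n_1=\lceil C\log(1/\eta)\rceil$. Cut $(0,\eta)$ into intervals on which the $q+1$ itineraries under $T_{\alpha_0}$ are constant, and discard the $u$ for which the condition in \eqref{eq:shadow} fails. What remains of each interval is an interval. Lemma~\ref{lem:basic}(a) holds for $q+1$ orbits, with the same proof. So for small $\eta$, half of $(0,\eta)$ is covered by intervals whose image has length at least $\delta$, with $\delta>0$ independent of $\eta$.

Fix one of them. At time $n_1$, each pair of orbits forms a lattice state of radius at most $Cn_1$. If one of these radii exceeds a suitable constant, wait a bounded time for a large state and apply Proposition~\ref{prop:return}. Otherwise the configuration contains one of finitely many configurations over grid intervals. None of these is a clique, by the maximality of $q$, so two orbits merge in bounded time with probability bounded below.

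In either case, two orbits merge within $n_1^C$ further steps with probability at least $\exp(-Cn_1^{1/3})$, and in degree four with probability at least $c$. By \eqref{eq:fail}, the condition in \eqref{eq:shadow} fails during this time with the much smaller probability $O(\eta n_1^C)$.

So there are intervals disjoint from $\mathcal A$ arbitrarily close to $\alpha_0$, and $\alpha_0$ lies in the nowhere dense set $\partial\overline{\mathcal A}$. In degree four, moreover, $\alpha_0$ is not a density point of $\mathcal A$. Together with Lemma~\ref{lem:denseorbit}, this shows that the regular parameters in $\EE_\beta$ form a meagre set, which is null in degree four. By Lemma~\ref{lem:regular}, this proves Theorem~\ref{thm:main}(a). It also shows that generic matching parameters are dense in the ranges stated in Theorem~\ref{thm:dense}. Each of them lies in an open interval of matching parameters, so Theorem~\ref{thm:dense} follows.
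\end{proof}

\section{Degree at least six}\label{sec:six}

Now let $D\ge4$, and write $d_n(\alpha)=p_n^-(\alpha)-p_n^+(\alpha)$. We first use transience to show that almost sure matching forces $d_n^c$ to be small in mean. Then we show that this cannot hold throughout $(0,1-1/\beta)$.

\begin{lemma}\label{lem:transient}
Every regular $\alpha_0$ has an open neighbourhood $U$ on which \eqref{eq:mix} holds uniformly, and such that
$$\EE_\beta\cap U\text{ is null}\quad\Longrightarrow\quad\int_U|d_n^c(\alpha)|\,d\alpha\to0 .$$
\end{lemma}

\begin{proof}
\emph{Step 1: uniformity.}
Fix $n_0$ with $\beta^{n_0}>6$. Since $\alpha_0$ is generic, the discontinuities of $T_\alpha^{n_0}$ persist and stay uniformly separated for $\alpha$ in a small interval $U$ around $\alpha_0$. This gives a uniform Lasota--Yorke inequality. Also $\LL_\alpha\to\LL_{\alpha_0}$ as operators $BV\to L^1$. By the stability theorem of Keller and Liverani \cite{KL}, these two properties make \eqref{eq:mix} uniform on $U$, if $U$ is small. Hence Lemma~\ref{lem:basic}(a),(b) are uniform, and $\Psi$ and $\Sigma$ depend continuously on $\alpha$.

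Fix a common $\delta_0$, and keep the set $\FF$ and the norm belonging to $\alpha_0$. The first step in the proof of Lemma~\ref{lem:elliptic} is stable under small uniform changes of $\Psi$, and the rest uses only that $\FF$ is a finite subset of $\Q(\beta)$. So, after shrinking $U$, that lemma and the proof of \eqref{eq:decor} hold uniformly. For large lattice states of large radius $\rho$ and $N=\lfloor\rho^{3/2}\rfloor$, the matrix $N^{-1}\E[Z_N\otimes Z_N]$ is therefore as close to $\Id$ as we wish, for all $\alpha\in\overline U$.

\emph{Step 2: escape for fixed $\alpha$.}
The Laplacian of $|z|^{-1}$ in $\R^D$ is $(3-D)|z|^{-3}<0$. So by Taylor's formula, a block of length $N$ satisfies
$$\E\min(1,1/\rho')\le1/\rho-cN\rho^{-3}$$
for large $\rho$. Start from a lattice state of large radius $r$ with $|I|\ge r^{-5}$. Wait for a large state, and run blocks until the radius leaves $(\sqrt r,2r)$. The mean duration is $O(r^2)$, and the probability of leaving downwards is $O(r^{-1/2})$. So the radius reaches $2r$ within $r^3$ steps, with probability $1-O(r^{-1/2})$.

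\emph{Step 3: parameters.}
A \emph{parameter cylinder} of order $n\geq1$ is a maximal subinterval of $U$ on which the first $n$ digits of both orbits $p^\pm$ are constant. On it, $d_n$ is constant and $p_n^+$ is affine with slope $\frac{\beta^n-1}{\beta-1}$. Let $I_n$ be its image under $p_n^+$. The discontinuities of $T_\alpha^{n_0}$ are separated and decrease with $\alpha$. So the cylinder splits into at most $3+C|I_n|$ cylinders of order $n+n_0$. For $\alpha$ uniform in the cylinder, it follows that
\begin{equation}\label{eq:pgrowth}
\E|I_{n+k}|^{-1}\le C+Ce^{-ck}|I_n|^{-1}.
\end{equation}

Fix a large $r_0$. Call the cylinder \emph{escaping} if $r=|d_n^c|\ge r_0$ and $|I_n|\ge r^{-4}$. Its length is then $O(\beta^{-n})=O(e^{-cr})$. Apply \eqref{eq:shadow} and \eqref{eq:fail} at its left endpoint, to the points $p_n^\pm(\alpha)+u$. Up to an error that is exponentially small in $r$, the next $r^3$ differences are those of the chain in Step 2. So with probability $1-O(r^{-1/2})$ the radius first reaches $2r$ at a time $n+k$ with $cr\le k\le r^3$. By \eqref{eq:pgrowth}, we have $|I_{n+k}|\ge(2r)^{-4}$ for all such $k$, except with probability $O(1/r)$.

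Thus a proportion $1-O(r^{-1/2})$ of an escaping cylinder is covered by disjoint escaping cylinders of radius at least $2r$. The product of these proportions is positive. So a single escaping cylinder would give $\EE_\beta\cap U$ positive measure.

Suppose then that $\EE_\beta\cap U$ is null, so that no cylinder is escaping. By \eqref{eq:pgrowth}, every cylinder of order $n$ contains one of order at most $n+C+C\log(1/|I_n|)$ whose image has length at least $c$. The latter has radius less than $r_0$. Hence $|d_n^c|\le r_0+C+C\log(1/|I_n|)$, and by \eqref{eq:pgrowth} this is bounded in $L^2(U)$. Since $d_n\to0$ almost everywhere, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Suppose that $\EE_\beta\cap(0,1-1/\beta)$ is null. Use the parameter $t=\alpha/(\beta-1)\in[0,1/\beta]$, so that $T_\alpha$ becomes $x\mapsto\beta x\pmod 1$ on $[t,t+1)$. Consider continuous functions $F:\R\to\C$, modulo affine functions, such that
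\begin{equation}\label{eq:F}
F(x+1)-F(x)-x\ \text{ is constant.}
\end{equation}
Say that $F$ \emph{fits} $t$ if $F(\beta x)-\beta\theta_1F(x)$ is affine on $[t,t+1]$. The set of $t$ fitted by a given $F$ is closed.

\emph{At most one $F$ fits a given $t$.}
Let $G$ be the difference of two such functions. After subtracting a linear function, $G(\beta x)-\beta\theta_1G(x)$ is constant on $[t,t+1]$. Then the bounded functional $\phi\mapsto\int\phi\,dG$ on $BV[t,t+1]$ vanishes on the range of $\LL-\theta_1$. This operator is invertible, since $\theta_1$ is not a root of unity. So $G$ is constant.

\emph{For generic $t_0\in(0,1/\beta)$, some $F$ fits all $t$ near $t_0$.}
By Lemma~\ref{lem:regular}(b), we may work in the neighbourhood given by Lemma~\ref{lem:transient}. For $x\in\R$ define integers $k_j$ by requiring that $x_0=x-k_0$ and $x_{j}=\beta x_{j-1}-k_{j}$ lie in $[t,t+1)$. Put $s_n(x,t)=\sum_{j\le n}\theta_1^{-j}k_j$. This is the conjugate at $\theta_1$ of $x-\beta^{-n}x_n$, and
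$$s_n(x+1,t)=s_n(x,t)+1,\qquad s_n(\beta x,t)=\theta_1s_{n+1}(x,t)\quad(t\le x<t+1).$$
Let $\phi$ be a compactly supported step function with $\int\phi=0$. As in the definition of $\Psi$, we have $\int\phi(x)s_n(x,t)\,dx\to\int\phi\,dF_t$ for a continuous function $F_t$. By the two identities, $F_t$ satisfies \eqref{eq:F} and fits $t$.

The integral $\int\phi(x)s_n(x,t)\,dx$ is continuous and piecewise affine in $t$. For generic $t$, the function $s_n(\cdot,t)$ jumps at the points where $x_j=t$ for some $j\le n$. Such a point moves with speed $\beta^{-j}$. The jump of $x_n$ there is $-d_{n-j}$, so the jump of $s_n$ depends only on $j$, and has modulus at most $C|d_{n-j}^c|$. Moreover, $\sum_{x:\,x_j=t}\beta^{-j}\phi(x)$ is a value of $\LL^j$ applied to the periodisation of $\phi$. By \eqref{eq:mix}, it is $O(\lambda^j)$. Hence, for almost every $t$,
$$\Big|\frac d{dt}\int\phi(x)s_n(x,t)\,dx\Big|\le C\sum_{j\le n}\lambda^j|d_{n-j}^c| .$$
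By Lemma~\ref{lem:transient}, the right side tends to $0$ in $L^1$. So $F_t$ does not depend on $t$ near $t_0$.

\emph{Conclusion.}
The sets fitted by these functions are closed, have non-empty interior, and are pairwise equal or disjoint. Together with countably many single points, they partition $[0,1/\beta]$. By Sierpi\'nski's theorem \cite{Si}, an interval has no non-trivial partition into countably many closed sets. So one $F$ fits every $t\in[0,1/\beta]$, and $F(\beta x)-\beta\theta_1F(x)$ is affine on $[0,1+1/\beta]$. Comparing its values at $x$ and $x+1/\beta$, and using \eqref{eq:F}, we get
$$F(x+1/\beta)-F(x)=x/\theta_1+\text{const}\qquad(0\le x\le1).$$
But by \eqref{eq:F}, the left side increases by $1/\beta$ between $x=0$ and $x=1$. Thus $\theta_1=\beta$, a contradiction.
\end{proof}

\section{Open problems}

The arguments above leave the following questions unanswered.
\begin{enumerate}
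\item[(Q1)] Is all of $\EE_\beta$ nowhere dense for Salem numbers below the golden mean? What is missing is a version of Lemma~\ref{lem:regular}(c) for these slopes.
\item[(Q2)] Does Corollary~\ref{cor:Q} also hold for $\gamma>0$, where negative slopes appear?
\item[(Q3)] In degree four, is the measure of the set of $\alpha$ that have not matched by time $n$ comparable to $1/\log n$, as for a planar random walk?
\end{enumerate}

\end{document}
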